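# Revivals for linear dispersive equations under arbitrary self-adjoint boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulton, Farmakis and Pelloni proved that the quasi-periodic Airy problem has revivals at rational times if and only if its boundary parameter is rational. We determine the revival times for every self-adjoint boundary condition and every polynomial dispersion relation. In each order $n\ge3$, for almost every boundary condition, data of bounded variation become continuous at every nonzero time. For the Airy equation at rational times we give a complete classification. Besides revival and continuity there is a third regime, in which solutions are unbounded on every interval, and we find its exact arithmetic threshold.

## 1. Introduction

Let $I=(0,2\pi)$, $D=-i\partial_x$ and $e(x)=e^{2\pi ix}$. Let $P(k)=\sum_{l\le n}p_lk^l$ be a real polynomial of degree $n\ge2$. After rescaling time and conjugating by some $e^{icx}$, we may assume $p_n=1$ and $p_{n-1}=0$. Let $A$ be any self-adjoint realisation of $P(D)$ in $L^2(I)$, and put $U(t)=e^{-itA}$. These realisations form a manifold of real dimension $n^2$. The Airy equation $u_t=u_{xxx}$ is the case $P=k^3$.

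### Previous results

For the periodic Schrödinger and Airy equations, the solution at $t\in2\pi\mathbb Q$ is a finite combination of translates of the datum. At all other times, BV data give continuous solutions [Os, ET]. Beyond the periodic case, the best results I know are the following.

* Boulton, Farmakis and Pelloni [BFP] treat the Airy equation with $u^{(l)}(2\pi)=e(\theta)u^{(l)}(0)$ for $l=0,1,2$. At nonzero rational times there is revival if $\theta\in\mathbb Q$, and continuity otherwise.
* Farmakis [F] extends this to quasi-periodic conditions for integer polynomials of any degree $n\ge3$.
* Boulton, Farmakis, Pelloni and Smith [BFPS] treat the Airy equation with $u(0)=u(2\pi)=0$, $u'(2\pi)=u'(0)$. Modulo a continuous function, jumps revive as jumps and logarithmic cusps. Pelloni and Smith [PS] show that dissipative versions of this condition have no revivals.
* For $n=2$, pseudo-periodic conditions are treated in [OSS], and a family of Robin conditions in [BFP].

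Recent work on the nonlinear Benjamin–Ono equation [BP] concerns periodic conditions.

### New results

Write $g\equiv\tilde g$ if $g-\tilde g$ agrees almost everywhere with a continuous function. Continuity of solutions always refers to the open interval $I$.

Call $t\neq0$ a **revival time** if $U(t)f\notin \mathrm{VMO}_{\rm loc}(I)$ for some $f\in BV(I)$. Functions of vanishing mean oscillation (VMO) have neither jumps nor logarithmic cusps. Theorem 2 shows that at a revival time there is an explicit revival formula.

A vector $c\in\mathbb R^d$ is *Diophantine* if $\max_l\|qc_l\|\ge \epsilon q^{-K}$ for some $\epsilon,K>0$ and all integers $q\ge1$. Here $\|\cdot\|$ is the distance to $\mathbb Z$. Almost every real number is Diophantine. For irrational $\theta$ with continued fraction denominators $q_k$, put
$$\Sigma(\theta)=\sum_k\frac{\log q_{k+1}}{\sqrt{q_k}}.$$

For the Airy equation let
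$$\mathcal V=\{(u(0),u(2\pi)):u\in\operatorname{Dom}A\}.$$
We show in §6 that there is a unique $\gamma$, with $|\gamma|=1$, such that $u'(2\pi)=\gamma u'(0)$ for all $u\in\operatorname{Dom}A$ vanishing at both ends. Define $\theta\in\mathbb R/\mathbb Z$ by
$$
e(\theta)=\begin{cases}\gamma&\text{if }\dim\mathcal V\ne1,\\[2pt]
\dfrac{\gamma+\bar\xi\eta}{1+\gamma\xi\bar\eta}&\text{if }\mathcal V=\mathbb C(\xi,\eta),\ |\xi|^2+|\eta|^2=1.\end{cases}
$$
For quasi-periodic conditions this is the parameter of [BFP].

**Theorem 1 (Airy equation).** *Let $A$ be any self-adjoint realisation of $D^3$. A time $t\ne0$ is a revival time if and only if $t\in2\pi\mathbb Q$ and $\theta\in\mathbb Q$. If $\theta$ is Diophantine, $U(t)f$ is continuous for every $t\neq0$ and every $f\in BV$.*

*Now let $t\in2\pi\mathbb Q\setminus\{0\}$.*

**(a)** *If $\theta\in\mathbb Q$ and $f$ is piecewise Lipschitz, then $U(t)f$ is continuous apart from finitely many jumps and logarithmic cusps, given by Theorem 2(i).*

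**(b)** *If $\theta\notin\mathbb Q$ and $\Sigma(\theta)<\infty$, then $U(t)f$ is continuous for every $f\in BV$.*

**(c)** *If $\theta\notin\mathbb Q$, $\Sigma(\theta)=\infty$ and $f$ is piecewise Lipschitz, then $U(t)f$ is either continuous or essentially unbounded on every subinterval.*

* *If $\dim\mathcal V\ne1$, it is continuous exactly when $f$ has no jumps and $(f(0+),f(2\pi-))\in\mathcal V$.*
* *If $\dim\mathcal V=1$, the unbounded alternative occurs for some $f$, unless the boundary conditions have the form (1) below and*
$$t\big(3(\operatorname{Re}\mu)^2-(\operatorname{Im}\mu)^2\big)\in4\sqrt3\,\pi^2\mathbb Z.$$
*In that exceptional case $U(t)f$ is continuous for every $f\in BV$.*

The conditions in question, with $\mu,\beta\in\mathbb C$ and $2\operatorname{Re}\beta=-|\mu|^2$, are
$$
\begin{gathered}u(2\pi)=\gamma u(0),\qquad Du(2\pi)=\gamma(Du+\mu u)(0),\\ D^2u(2\pi)=\gamma(D^2u-\bar\mu Du+\beta u)(0).\end{gathered}\tag{1}
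$$
The problem of [BFP] is $\mu=\beta=0$, which explains why the third regime does not appear there. By contrast, all three regimes occur for $u(0)=u(2\pi)=0$, $u'(2\pi)=e(\theta)u'(0)$. In regime (c), even the datum $f=1$ then becomes unbounded on every interval.

For a real polynomial $Q$ of degree $n$, let $[Q]$ be the vector of its coefficients of degrees $2,\dots,n$. Call $Q$ *rational* or *Diophantine* if $[Q]$ is. Both properties are invariant under integer translations of the variable. Let $\Pi_\pm$ be the projections onto positive and negative Fourier modes on $\mathbb R/2\pi\mathbb Z$. Set $(\sigma_1,\sigma_2)=(1,-1)$ for odd $n$, and $(1,1)$ for even $n$.

**Theorem 2 (all orders).** *For every $A$ there are real polynomials*
$$Q_j(m)=(m+\theta_j)^n+O(m^{n-2}),\qquad j=1,2,$$
*such that, up to finitely many, the eigenvalues of $A$ are $Q_j(m)+O(1/m)$ with $\sigma_jm\to+\infty$. There are unit vectors $(a_j,b_j)$ such that, for all $f\in BV$ and $t\in\mathbb R$,*
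$$U(t)f(x)\equiv\sum_{j=1}^2\big(a_ju_j(x)+b_ju_j(2\pi-x)\big),\tag{2}$$
*where $u_j$ is the series (5) below. Let $t\neq0$.*

**(i)** *Suppose $Q_j$ and $t/2\pi$ are rational and $f$ is Lipschitz near the endpoints. Then, modulo a continuous function, $e^{-i\theta_jx}u_j$ is a finite linear combination of periodic translates of $\Pi_{\sigma_j}F_j$, where*
$$F_j(x)=e^{-i\theta_jx}\big(\bar a_jf(x)+\bar b_jf(2\pi-x)\big)+\ell_j(f)\,x$$
*and $\ell_j(f)$ is a fixed linear combination of $f(0+)$ and $f(2\pi-)$.*

**(ii)** *If $Q_j$ or $t/2\pi$ is not rational, then $u_j\in\mathrm{VMO}_{\rm loc}$. If one of them is Diophantine, then $u_j$ is continuous.*

**(iii)** *The time $t$ is a revival time if and only if $t\in2\pi\mathbb Q$ and at least one of $Q_1,Q_2$ is rational.*

**Theorem 3 (typical boundary conditions).**

**(a)** *Let $n\ge3$. For almost every self-adjoint boundary condition, $U(t)f$ is continuous for all $t\ne0$ and all $f\in BV$. For even $n\geq4$ this also holds for almost every separated self-adjoint boundary condition.*

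**(b)** *Let $n=2$. For every self-adjoint boundary condition and every $f\in BV$, the revival formula holds at all rational times with $\frac12F_j$ in place of $\Pi_+F_j$, so no cusps appear. At all irrational times $U(t)f$ is continuous.*

The authors of [BFP] suggested that generic pseudo-periodic third-order problems have no revivals. Theorem 1 confirms this in the self-adjoint class. They also conjectured that weak revival is generic for separated conditions. In the self-adjoint class, Theorem 3 shows that this is true in order two and false in every higher even order.

The exact continuity threshold is obtained only for the Airy equation at rational times. In the remaining cases Theorem 2 gives the exact revival times and a sufficient condition for continuity.

### Results used

Besides Rellich's analytic perturbation theory [K, Chapters II and VII] and the classical estimates for quadratic Gauss and Weyl sums, we use two facts.

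**(W)** (Weyl; see [GT, Proposition 4.3].) There is $C=C(n)$ with the following property. If $0<\delta<1/2$ and $|\sum_{m=1}^Ne(\alpha_1m+\dots+\alpha_nm^n)|\ge\delta N$, then some integer $1\le q\le\delta^{-C}$ satisfies $\|q\alpha_l\|\le\delta^{-C}N^{-l}$ for all $l$.

**(O)** (Oskolkov [Os]; see [ET, Theorem 2.16].) If $\alpha$ is irrational and $F$ is periodic and of bounded variation, then $\sum_{m\in\mathbb Z}\hat F(m)e(\alpha m^2)e^{imx}$ is continuous.

## 2. High-energy eigenfunctions

Eigenvalue asymptotics of this type go back to Birkhoff; see [N]. We derive the form we need from a unitary scattering matrix, as is customary for quantum graphs. This also handles multiple and nearly multiple eigenvalues.

### Boundary data

Let
$$\Gamma u=\big((D^lu(0),D^lu(2\pi))\big)_{l=0}^{n-1}\in(\mathbb C^2)^n.$$
On $\mathbb C^2$ put $[(x,y),(x',y')]=y\bar y'-x\bar x'$. For real $h$ define the nondegenerate Hermitian form
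$$\Omega_h(w,w')=\sum_{l=1}^np_lh^{n-l}\sum_{a+b=l-1}[w_a,w'_b].$$
Green's formula is
$$\langle P(D)u,v\rangle-\langle u,P(D)v\rangle=-i\Omega_1(\Gamma u,\Gamma v).$$
Thus $\operatorname{Dom}A=\{u\in H^n:\Gamma u\in L\}$, where $L$ is an $n$-dimensional subspace on which $\Omega_1$ vanishes.

Let $\delta_hw=(h^lw_l)_l$. For $h\ne0$ the space $L_h=\delta_hL$ is isotropic for $\Omega_h$. Choose an echelon basis of $L$, and divide the image of each basis vector by its lowest power of $h$. This shows that $L_h$ extends analytically to $h=0$, with
$$L_0=\bigoplus_lL^{(l)},\qquad L^{(l)}=\{w_l:w\in L,\ w_0=\dots=w_{l-1}=0\}.$$
The space $L_0$ has dimension $n$, is $\Omega_0$-isotropic, and is invariant under every $\delta_s$.

Let $k=1/h$ be real and large, of fixed sign $\sigma$. For even $n$ we take $\sigma=1$; in that case $A$ is bounded below. Put $P_h(\zeta)=h^nP(\zeta/h)$. The roots of $P_h(\zeta)=P_h(1)$ are analytic functions $\zeta_\omega(h)=\omega+O(h^2)$, indexed by the $n$th roots of unity. They satisfy $\zeta_1=1$ and $\overline{\zeta_\omega}=\zeta_{\bar\omega}$. Let $r\in\{1,2\}$ be the number of real $\omega$.

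The vectors $v_\omega^0=((\zeta_\omega^l,0))_l$ and $v_\omega^{2\pi}=((0,\zeta_\omega^l))_l$ form a basis of $(\mathbb C^2)^n$. Vectors at different endpoints are $\Omega_h$-orthogonal. The other pairings are divided differences of $P_h$, so
$$\Omega_h(v^{2\pi}_\omega,v^{2\pi}_{\omega'})=-\Omega_h(v^0_\omega,v^0_{\omega'})=P_h'(\zeta_\omega)\mathbf 1_{\omega'=\bar\omega}.$$

Set $y_\omega=0$ if $\omega=1$ or $\sigma\operatorname{Im}\omega>0$, and $y_\omega=2\pi$ otherwise. The space
$$E_h=\operatorname{span}\{v_\omega^{y_\omega}:\omega\notin\mathbb R\}$$
is isotropic and has dimension $n-r$. Its $\Omega_h$-orthogonal space $E_h^\perp$ is spanned by $E_h$ and the $2r$ basis vectors with $\omega$ real.

The next lemma is a form of the classical fact that self-adjoint conditions are Birkhoff regular (Salaff, Fiedler, Minkin).

**Lemma 4.** $L_0\cap E_0=\{0\}$.

*Proof.* Let $w=\sum_{\omega\notin\mathbb R}c_\omega v_\omega^{y_\omega}\in L_0$. Define $\varphi(x)=\sum c_\omega e^{i\sigma\omega x}$, summing over $y_\omega=0$ when $x>0$ and over $y_\omega=2\pi$ when $x<0$. Then $\varphi$ decays exponentially, and $D^n\varphi=\sigma^n\varphi$ away from $0$.

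For $s>0$, the boundary data of $\varphi(s\,\cdot)$ at $(0+,0-)$ are $\delta_{\sigma s}w\in L_0$. Green's formula on the two half-lines gives $(s^n-1)\langle\varphi(s\,\cdot),\varphi\rangle=0$. Dividing by $s^n-1$ and letting $s\to1$ gives $\varphi=0$. ∎

### The scattering matrix

For small $h$, Lemma 4 shows that $L_h=L_h^\perp$ and $E_h^\perp$ are transversal. So $M_h=L_h\cap E_h^\perp$ has dimension $r$ and depends analytically on $h$.

For $w\in E_h^\perp$ and real $\omega$, let $X_\omega$ and $Y_\omega$ be the coefficients of $v_\omega^{y_\omega}$ and $v_\omega^{2\pi-y_\omega}$, each multiplied by $|P_h'(\zeta_\omega)/n|^{1/2}$. Then
$$\Omega_h(w,w)=n(|Y|^2-|X|^2).$$
On $M_h$, therefore, $X=0$ forces $Y=0$, and hence $w\in L_h\cap E_h=\{0\}$. Thus $X\in\mathbb C^r$ is a coordinate on $M_h$, and $Y=V(h)X$ with $V$ analytic and unitary.

The general solution of $P(D)\psi=P(k)\psi$ is
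$$\psi(x)=\sum_\omega c_\omega e^{ik\zeta_\omega(x-y_\omega)}.\tag{3}$$
Call a quantity *negligible* if it is $O(e^{-\epsilon|k|})$ for some $\epsilon>0$. For bounded $c$, the vector $\delta_h\Gamma\psi$ differs negligibly from
$$w(c)=\sum_\omega c_\omega v_\omega^{y_\omega}+\sum_{\omega\in\mathbb R}c_\omega e(\omega k\zeta_\omega)v_\omega^{2\pi-y_\omega}\in E_h^\perp.$$
The vector of $M_h$ with coordinate $X$ has this form exactly when $S(h)X=e(k)X$, where
$$S(h)=\operatorname{diag}\big(e((1-\omega\zeta_\omega)/h)\big)V(h).$$

The matrix $S(h)$ is unitary and analytic at $0$. Rellich's theorem, applied to a logarithm of $S$, gives analytic orthonormal eigenvectors $X_j(h)$ with eigenvalues $e(\vartheta_j(h))$, where $\vartheta_j$ is real and analytic. There are two branches $j=1,2$ in all.

* For odd $n$ there is one branch for each sign $\sigma=\sigma_j$. We take $X_j=1$ and put $(a_j,b_j)=(1,0)$.
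* For even $n$ we put $(a_j,b_j)=X_j(0)$. By analyticity we can arrange $\vartheta_1\le\vartheta_2<\vartheta_1+1$ for small $h>0$.

Let $\theta_j=\vartheta_j(0)$. For large $\sigma_jm$, the equation $k=m+\vartheta_j(1/k)$ has a unique large solution $k_{jm}=m+\theta_j+O(1/m)$. It is a convergent Laurent series in $1/m$. Define $Q_j(m)$ as the polynomial part of $P(k_{jm})$.

Let $\psi_{jm}$ be the solution (3) with $k=k_{jm}$ for which $w(c)\in M_h$ has coordinate $X_j(h)$. Its coefficients are $c_{j\omega}+O(1/m)$ for constants $c_{j\omega}$. Its scaled boundary data tend to the vector $w^j\in M_0$ with coordinate $X_j(0)$.

**Lemma 5.** *Up to finitely many, the eigenvalues of $A$, with multiplicity, are the numbers $P(k_{jm})$ plus negligible errors. For $f\in BV$,*
$$U(t)f\equiv\frac1{2\pi}\sum_{j,m}e^{-itP(k_{jm})}\langle f,\psi_{jm}\rangle\psi_{jm}.\tag{4}$$

*Proof.* Group the pairs $(j,m)$ with equal $k_{jm}$ into clusters, which have size one or two. By analyticity, distinct large values of $k_{jm}$ are separated by at least a fixed negative power of $|m|$. Within a cluster, the Gram matrix of the $\psi_{jm}$ is $2\pi\,\mathrm{Id}+O(1/m)$. Indeed, the $X_j$ are orthonormal, and decaying terms and oscillating cross terms contribute $O(1/m)$.

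Adding a negligible polynomial of degree less than $2n$ puts $\psi_{jm}$ in $\operatorname{Dom}A$. By the spectral theorem, a cluster of size $s$ therefore yields at least $s$ eigenvalues negligibly close to $P(k_{jm})$.

Conversely, write an eigenfunction with large eigenvalue $P(k)$ in the form (3), with $|c|=1$. Then $w(c)$ is negligibly close to $L_h$, and so, by uniform transversality, to $M_h$. Its coordinate $X$ thus satisfies $|X|\asymp1$, and $(S(h)-e(k))X$ is negligible. For each branch $j$ of the relevant sign, either the $X_j$-component of $X$ is negligible, or $k$ is negligibly close to some $k_{jm}$.

It follows that the eigenfunction is negligibly close, in sup norm, to the span of a single cluster, and that its $L^2$ norm is $\asymp1$. By orthogonality, a cluster of size $s$ accounts for at most $s$ eigenfunctions, hence exactly $s$.

Up to negligible errors, these orthonormal eigenfunctions are obtained from the $\psi_{jm}$ of the cluster by a square matrix $T$ with $2\pi T^*T=\mathrm{Id}+O(1/m)$. Integration by parts gives $\langle f,\psi_{jm}\rangle=O(1/m)$. So the contributions of a cluster to the two sides of (4) differ by a continuous function of size $O(m^{-2})$. These errors are summable. ∎

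### Proof of (2)

Put $\kappa=m+\theta_j$ and
$$\Psi_{jm}=\sum_\omega c_{j\omega}e^{i\omega\kappa(x-y_\omega)}.$$
We have $k_{jm}\zeta_\omega=\omega\kappa+O(1/m)$. Hence $\psi_{jm}-\Psi_{jm}$ is uniformly $O(1/m)$ and has a primitive that is uniformly $O(m^{-2})$. In (4) we may therefore replace $\psi_{jm}$ by $\Psi_{jm}$ and $P(k_{jm})$ by $Q_j(m)$, at a cost of $O(m^{-2})$ per term.

On compact subsets of $I$, the function $\Psi_{jm}$ differs negligibly from $a_je^{i\kappa x}+b_je^{i\kappa(2\pi-x)}$. Integrating by parts and using $\omega^{-1}=\omega^{n-1}$, we find, up to a negligible error,
$$i\kappa\langle f,\Psi_{jm}\rangle=g_j(m)+\varepsilon_j(m),$$
where
$$
\begin{aligned}
g_j(m)&=\Lambda_j(f)+\int_I\big(\bar a_je^{-i\kappa y}-\bar b_je^{-i\kappa(2\pi-y)}\big)\,df(y),\\
\Lambda_j(f)&=-\big[(f(0+),f(2\pi-)),\,w^j_{n-1}\big],\\
\varepsilon_j(m)&=\sum_{\omega\notin\mathbb R}\omega\,\bar c_{j\omega}\int_Ie^{-i\bar\omega\kappa(y-y_\omega)}\,df(y).
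\end{aligned}
$$
This proves (2), with the $L^2$-convergent series
$$u_j(x)=\frac{e^{i\theta_jx}}{2\pi i}\sum_{\sigma_jm\ge1}e^{-itQ_j(m)}\,\frac{g_j(m)+\varepsilon_j(m)}m\,e^{imx}.\tag{5}$$

We will use three properties of these coefficients.

* **(P1)** The sequence $g_j$ is the Fourier transform of a finite measure. For a suitable choice of $\ell_j$, integration by parts gives $g_j(m)/(2\pi im)=\hat F_j(m)+O(m^{-2})$, where $\hat F(m)=\frac1{2\pi}\int_IFe^{-imx}dx$.
* **(P2)** The sequence $\varepsilon_j$ has bounded variation on $\sigma_jm\geq1$. Indeed, its kernels are eventually of the form $e^{-z|\kappa|}$ with $|z|\le C\operatorname{Re}z$, and these have variation at most $C$.
* **(P3)** If $f$ is Lipschitz near the endpoints, then $\varepsilon_j(m)=O(1/m)$, so $\varepsilon_j$ contributes a continuous function to (5).

## 3. Completion of the proof of Theorem 2

Write $t=2\pi\tau$. Since $Q_j$ is monic and $\tau\neq0$, the vector $\tau[Q_j]$ is rational exactly when both $\tau$ and $Q_j$ are rational.

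**(i)** In this case $e^{-itQ_j(m)}$ is a periodic sequence times a character of $\mathbb Z$. So
$$e^{-itQ_j(m)}=\sum_sd_j(s)e^{-ims},\tag{6}$$
a finite sum over $s\in[0,2\pi)$. By (P1) and (P3),
$$u_j(x)\equiv e^{i\theta_jx}\sum_sd_j(s)\,(\Pi_{\sigma_j}F_j)(x-s).$$

**(ii)** Let
$$W(N)=\sup_x\Big|\sum_{1\le\sigma_jm\le N}e^{-itQ_j(m)+imx}\Big|.$$
By (W), $W(N)=o(N)$ if $\tau[Q_j]$ is not rational. If $\tau[Q_j]$ is Diophantine, taking $\delta=N^{-\epsilon}$ with small $\epsilon>0$ gives $W(N)=O(N^{1-\epsilon})$.

The vector $\tau[Q_j]$ is Diophantine when $\tau$ is, since $\tau$ is one of its coordinates. It is also Diophantine when $Q_j$ is. To see this, suppose $q\tau[Q_j]$ is within $\delta<|\tau|/2$ of an integer vector, and let $a$ be the coordinate of that vector close to $q\tau$. Then $0<|a|\ll q$, and $a[Q_j]$ is within $O(\delta)$ of an integer vector. Hence $\delta\gg q^{-K}$.

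Let $v=e^{-i\theta_jx}u_j$, with Fourier partial sums $v_N$. By (P1), (P2) and summation by parts,
$$\|v_N'\|_\infty\ll\max_{M\le N}W(M),\qquad\|v-v_N\|_2\ll N^{-1/2}.$$
In the Diophantine case, another summation by parts shows that $v_N$ converges uniformly.

If only $W(N)=o(N)$ is known, take an interval $J$ and $N=\lceil K/|J|\rceil$. The mean oscillation of $v$ on $J$ is at most
$$|J|\,\|v_N'\|_\infty+C(N|J|)^{-1/2}\le K\,o(1)+CK^{-1/2}$$
as $|J|\to0$. Since $K$ is arbitrary, $v\in\mathrm{VMO}$. Multiplication by $e^{i\theta_jx}$ preserves $\mathrm{VMO}_{\rm loc}$.

**(iii)** Necessity follows from (ii). For sufficiency we must rule out cancellation between the branches.

Define $d_j$ by (6) when $Q_j$ is rational, and put $d_j=0$ otherwise. Write $Z_j=(a_j,b_j)^T$, $x_1=x$ and $x_2=2\pi-x$, and define $y_1,y_2$ likewise. Let $f$ be piecewise Lipschitz, vanish near the endpoints, and have a single unit jump, at $y$. The absolutely continuous part of $df$ has square-summable Fourier coefficients, so it contributes a continuous function to (5). Modulo $\mathrm{VMO}_{\rm loc}$, we obtain
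$$U(t)f(x)=\sum_{j,s}\sum_{p,p'=1}^2\frac{(-1)^{p'}\sigma_j}{2\pi i}\,d_j(s)Z_{jp}\bar Z_{jp'}\,e^{i\theta_j(x_p-y_{p'})}\log\big(1-e^{i\sigma_j(x_p-y_{p'}-s)}\big).$$

The vectors $Z_j$ with a given sign are orthonormal. So for some $\sigma$ and $s$, the matrix
$$\sum_{j:\,\sigma_j=\sigma}d_j(s)e^{i\theta_js}Z_jZ_j^*$$
has a nonzero entry, say in position $(p,p')$. Choose $y$ with $y_{p'}+s<2\pi$, and let $x^*\in I$ be the point where $x_p=y_{p'}+s$.

After excluding finitely many $y$, the terms with the same $p$ and the other $p'$ are continuous at $x^*$. The terms with the other $p$ (for even $n$) or the other $\sigma$ (for odd $n$) have frequencies of the opposite sign. So the singular part at $x^*$ is
$$C\log(1-e^{iz})+C'\log(1-e^{-iz}),\qquad z=x-x^*,$$
with $(C,C')\neq(0,0)$. Modulo a continuous function this equals
$$(C+C')\log|z|-\tfrac{i\pi}2(C-C')\operatorname{sgn}z,$$
which is not in $\mathrm{VMO}_{\rm loc}$. ∎

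## 4. Proof of Theorem 3

**(a)** By Theorem 2(ii), it suffices to show that both $Q_j$ are Diophantine for almost every $L$.

*Odd $n$.* The circle acts smoothly on boundary conditions by multiplying all data at $2\pi$ by $e(\phi)$. This preserves $E_h$ and multiplies $S(h)$ by $e(\phi)$, so it replaces $\theta_j$ by $\theta_j+\phi$. On each orbit, the coefficient $n\theta_j$ of $m^{n-1}$ is therefore Diophantine for almost every $\phi$.

The number $e(\theta_j)$ depends continuously on $L_0=\lim_{h\to0}\delta_hL$, so it is a Borel function of $L$. Since $n-1\ge2$, Fubini's theorem finishes this case.

*Even $n=2\nu\ge4$.* Outside a null set, the boundary conditions express the boundary derivatives of order at least $\nu$ in terms of
$$\Gamma'u=(D^lu(0),D^lu(2\pi))_{l<\nu}.$$
These realisations are the operators of the closed forms
$$\sum_lp_l\operatorname{Re}\langle D^{\lceil l/2\rceil}u,D^{\lfloor l/2\rfloor}u\rangle+\langle B\Gamma'u,\Gamma'u\rangle,\qquad u\in H^\nu(I),$$
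with $B$ Hermitian. Almost all separated conditions arise in the same way, with $B$ block diagonal.

Order the eigenvalues as $\lambda_1\le\lambda_2\le\cdots$. Since $k_{1m}\le k_{2m}<k_{1,m+1}$, we have
$$\lambda_{2m+j}=\tilde Q_j(m)+O(1/m),$$
where $\tilde Q_1,\tilde Q_2$ are integer translates of $Q_1,Q_2$ in some order. Write
$$\tilde Q_j(m)=m^n+c_j'm^{n-1}+c_j''m^{n-2}+\cdots.$$
The coefficients are Borel functions of $B$, because each $\lambda_N$ is continuous in $B$. The space $L_0=\{w:w_l=0\text{ for }l\ge\nu\}$ does not depend on $B$, so neither does $S(0)$. Hence $c_j'$ takes only countably many values.

Add $s\,\mathfrak b[u]$ to the form, where
$$\mathfrak b[u]=|D^{\nu-1}u(0)|^2+|D^{\nu-1}u(2\pi)|^2$$
and $s$ ranges over a bounded interval. This preserves separated conditions. We claim that every normalised eigenfunction $\psi$ with large eigenvalue $P(k)$ satisfies
$$\mathfrak b[\psi]\gg k^{n-2},$$
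uniformly in $s$.

Write $\psi$ in the form (3), so that $|c|\gg1$, and let $w=\delta_h\Gamma\psi$. At each endpoint, all but $\nu+1$ of the exponentials are negligible. The derivatives of the $\nu+1$ consecutive orders $\nu-1,\dots,n-1$ determine the coefficients of the remaining ones, through a uniformly invertible Vandermonde system. Thus $|c|\ll\sum_{l\ge\nu-1}|w_l|$. The boundary conditions give $|w_l|\ll h|c|$ for $l\ge\nu$. So $|w_{\nu-1}|\gg1$, which is the claim.

By analytic perturbation theory, $\lambda_N(s)$ is continuous and piecewise analytic, and its derivative is $\mathfrak b[\psi]$ for some normalised eigenfunction $\psi$. Also $\lambda_N(s)\asymp N^n$ uniformly in $s$, by monotonicity. Hence
$$\lambda_N(s')-\lambda_N(s)\gg(s'-s)N^{n-2}\qquad(s'>s,\ N\text{ large}).$$
On each level set of $c_j'$ it follows that $|c_j''(s')-c_j''(s)|\gg|s'-s|$. So the preimage under $c_j''$ of a null set is null, and $c_j''(s)$ is Diophantine for almost every $s$. Since $n-2\ge2$, Fubini's theorem gives both assertions.

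**(b)** For $n=2$ we have $E_h=0$, so $\varepsilon_j=0$ and the construction of §2 does not depend on $\sigma$. Large negative $k$ also parametrise all large eigenvalues. Thus (2) and (5) hold with $\sigma_1=\sigma_2=-1$ as well, with the same $Q_j,a_j,b_j,F_j$. Averaging the two representations replaces $u_j$ by
$$\tfrac12e^{i\theta_jx}\sum_{m\in\mathbb Z}e^{-itQ_j(m)}\hat F_j(m)e^{imx}.$$
Now apply (6) at rational times and (O) at irrational times. ∎

## 5. A one-sided quadratic series

In this section $\alpha$ is irrational and periodic functions have period $1$. Let
$$H(x)=\sum_{m\ge1}\frac{e(\alpha m^2+mx)}m\in L^2(\mathbb R/\mathbb Z).$$
The condition $\Sigma(\alpha)<\infty$ appears in Rivoal and Seuret [RS] as a sufficient condition for convergence of this series. The case $x=0$ is studied in [CCU]. We also need a converse, which we prove with a Riesz product.

**Lemma 6.** *If $\Sigma(\alpha)<\infty$, the series converges uniformly. If $\Sigma(\alpha)=\infty$, then $H\notin L^\infty$. Finiteness of $\Sigma$ is invariant under nonconstant affine maps with rational coefficients.*

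*Proof.* Let $a_k/q_k$ be the convergents of $\alpha$. The $q_k$ grow at least geometrically.

*Invariance.* We have $|\alpha-a_k/q_k|\asymp(q_kq_{k+1})^{-1}$. Together with Legendre's criterion, this shows that, for any fixed $c>0$, $\Sigma(\alpha)$ is finite exactly when
$$\sum_{a/q\ \rm reduced}q^{-1/2}\log^+\frac c{q^3|\alpha-a/q|}<\infty.$$
A nonconstant rational affine map permutes $\mathbb Q$ and changes denominators and distances by bounded factors. This proves invariance.

*Convergence.* For $N\ge q_k$, Weyl differencing gives the standard bound
$$\Big|\sum_{m\le N}e(\alpha m^2+mx)\Big|^2\ll N^2/q_k+N\log2q_k.$$
By partial summation, any segment of the series within $q_k<m\le q_{k+1}$ is $O(q_k^{-1/2}\log2q_{k+1})$, uniformly in $x$. These bounds are summable when $\Sigma(\alpha)<\infty$.

*Unboundedness.* Suppose $\Sigma(\alpha)=\infty$. The indices with $\log q_{k+1}<q_k^{1/4}$ contribute a finite amount. Among the remaining indices keep every second one, choosing the parity for which the sum still diverges. We obtain $k_1<k_2<\cdots$ with
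$$q_{k_{l+1}}\ge\exp\big(q_{k_l+1}^{1/4}\big).$$
Discarding initial terms, we may take $k_1$ as large as we wish.

Fix $l$, and write $a/q=a_{k_l}/q_{k_l}$ and $N=\lfloor q_{k_l+1}^{1/2}\rfloor$. Then $N>2q^2$. Define
$$b(m)=\mathbf 1_{q\mid m}+\frac{\cos(2\pi am^2/q)}{\sqrt{2q}},\qquad K_l(x)=\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)b(m)e(mx).$$
Recall the Gauss sum bound
$$\Big|\sum_{m\bmod q}e\big((cm^2+c'm)/q\big)\Big|\le\sqrt{q\gcd(2c,q)}.\tag{7}$$
It shows that the even $q$-periodic sequence $b$ has nonnegative finite Fourier transform. So $K_l$ is a nonnegative combination of translates of the Fejér kernel, and $K_l\ge0$.

We claim that, for integers $|p|\le q^{1/8}$,
$$\int_0^1H(x)e(-px)K_l(x)\,dx=\hat H(p)+\mathbf 1_{p=0}\frac{\log N}{2\sqrt{2q}}+O\Big(\frac{\log N}q+\frac{\log q}{\sqrt q}\Big).\tag{8}$$
The left side equals
$$\sum_{m\ge1}\frac1m\Big(1-\frac{|m-p|}N\Big)_+e(\alpha m^2)\,b(m-p).$$
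The terms with $m\le q^2$ give $\hat H(p)+O(q^{-1/2}\log q)$. In the other terms we replace $\alpha$ by $a/q$, at a total cost of $O(N^2|\alpha-a/q|)=O(1/q)$.

The sequence $e(am^2/q)b(m-p)$ is bounded and $q$-periodic. Expanding the cosine produces two phases. The linear phase $a(2pm-p^2)/q$ has mean $\mathbf 1_{p=0}$. The other phase has leading coefficient $2a/q$, so its mean is $O(q^{-1/2})$ by (7). The mean of the whole sequence is therefore
$$\frac{\mathbf 1_{p=0}}{2\sqrt{2q}}+O(1/q).$$
On $m>q^2$ the weights are decreasing, are at most $q^{-2}$, and sum to $\log N+O(\log q)$. Partial summation now gives (8).

Let $\Phi_0=1$, $\Phi_l=K_1\cdots K_l\ge0$ and $m_l=\int_0^1\Phi_l$. By our choice of indices, $\deg\Phi_{l-1}\le2(\log q)^2\le q^{1/8}$. Also $|\hat\Phi_{l-1}|\le m_{l-1}$. Therefore
$$m_l=\sum_p\hat\Phi_{l-1}(-p)\hat K_l(p)=m_{l-1}\big(1+O(q^{-3/8})\big),$$
and so $1/2\le m_l\le2$ for all $l$. Multiplying (8) by $\hat\Phi_{l-1}(-p)$ and summing over $p$ gives
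$$\int H\Phi_l-\int H\Phi_{l-1}=m_{l-1}\frac{\log N}{2\sqrt{2q}}\big(1+O(q^{-3/8})\big)+O(q^{-3/8}\log q).$$
Hence $\operatorname{Re}\int H\Phi_l\to\infty$, while $\|\Phi_l\|_1\le2$. So $H\notin L^\infty$. ∎

The next lemma shows that unboundedness cannot cancel between translates, even locally.

**Lemma 7.** *Let $\Sigma(\alpha)=\infty$. Consider finitely many functions $G_l(x)=e(\delta_lx)H(x+s_l)$ with $\delta_l,s_l$ real. Assume that for $l\ne l'$, either $\delta_l-\delta_{l'}\notin\mathbb Z$, or $\delta_l=\delta_{l'}$ and $s_l-s_{l'}\notin\mathbb Z$. Then every nontrivial linear combination of the $G_l$ is essentially unbounded on every interval.*

*Proof.* Let $z=2\alpha p+p'$ with $p,p'\in\mathbb Z$. Shifting the summation index by $p$ gives
$$e(px+\alpha p^2)H(x+z)\equiv H(x),\tag{9}$$
because the Fourier coefficients of the two sides differ by $O(m^{-2})$. The numbers $z$ are dense. So if $H$ were bounded on one interval, it would be bounded on the whole circle, contradicting Lemma 6. This proves the result for a single term.

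Suppose that $G=\sum c_lG_l$ is bounded on some interval and has the least possible number of nonzero terms. Say $c_1c_2\ne0$. By (9),
$$e(px+\alpha p^2)G_l(x+z)\equiv\chi_l(p,p')G_l(x),\qquad\chi_l(p,p')=e(\delta_lz-ps_l).$$
By hypothesis, the $\chi_l$ are distinct characters of $\mathbb Z^2$.

For any $\epsilon>0$, the pairs with $|z|<\epsilon$ generate $\mathbb Z^2$, since two consecutive convergents of $2\alpha$ give a basis. So we can choose $z$ arbitrarily small with $\chi_1(p,p')\ne\chi_2(p,p')$. The function
$$e(px+\alpha p^2)G(x+z)-\chi_1(p,p')G(x)$$
is bounded on a smaller interval. Modulo a continuous function, it is a nontrivial combination with fewer terms. This is a contradiction. ∎

## 6. Proof of Theorem 1

### The boundary invariants

Here $\zeta_\omega=\omega$ and
$$\Omega_0(w,w')=[w_0,w_2']+[w_1,w_1']+[w_2,w_0'].$$
Thus $L^{(1)}$ is isotropic for $[\cdot,\cdot]$, and $L^{(2)}$ is orthogonal to $L^{(0)}=\mathcal V$ for the same form. The three dimensions add up to $3$, so
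$$L^{(1)}=\mathbb C(1,\gamma),\quad|\gamma|=1,\qquad L^{(2)}=\mathcal V^\perp.$$
This justifies the definition of $\gamma$.

Label the two branches by $\sigma=\pm$, and put $\rho=e(\sigma/3)$ and $z=e(\theta_\sigma)$. The vector $w^\sigma$ is determined by the requirement that
$$w^\sigma_l=(x_l,y_l)=(1+c\rho^l,\ z+c'\bar\rho^{\,l})\in L^{(l)},\qquad l=0,1,2,\tag{10}$$
where $c,c'$ are the coefficients of the decaying exponentials.

**Case $\dim\mathcal V\neq1$.** If $\mathcal V=0$, solving (10) gives $c=-1$, $c'=-z$, $z=-\gamma\rho$ and $w_2^\sigma=(1-\rho^2)(1,\gamma\rho^2)$. If $\mathcal V=\mathbb C^2$, it gives $c=-\rho$, $c'=-z\bar\rho$, $z=-\gamma\bar\rho$ and $w_2^\sigma=0$. In both cases we may take
$$\{\theta_+,\theta_-\}=\{\theta-\tfrac16,\ \theta+\tfrac16\},$$
and we have
$$\Lambda_+(f)=\Lambda_-(f)=0\iff(f(0+),f(2\pi-))\in\mathcal V.\tag{11}$$

**Case $\mathcal V=\mathbb C(\xi,\eta)$.** Now $L^{(2)}=\mathbb C(\bar\eta,\bar\xi)$. A vector has the shape required in (10) exactly when
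$$\sum\rho^lx_l=\sum\bar\rho^{\,l}y_l=0,\qquad\sum x_l=3,\qquad\sum y_l=3z.$$
Put $C_\sigma=3/\big((\rho^2-\rho)(1+\gamma\xi\bar\eta)\big)$. Substitution verifies the solution
$$
\begin{aligned}
w_0^\sigma&=C_\sigma(\bar\xi\rho^2-\gamma\bar\eta\rho)\,(\xi,\eta),\\
w_1^\sigma&=C_\sigma(|\eta|^2\rho^2-|\xi|^2\rho)\,(1,\gamma),\\
w_2^\sigma&=C_\sigma(\gamma\xi\rho^2-\eta\rho)\,(\bar\eta,\bar\xi),
\end{aligned}
$$
with $z=(\gamma+\bar\xi\eta)/(1+\gamma\xi\bar\eta)$. So we may take $\theta_+=\theta_-=\theta$. Comparing $w_2^+$ with $w_2^-$ shows that, as linear functionals,
$$\Lambda_+=\Lambda_-\iff\eta=\gamma\xi.\tag{12}$$

**The subcase $\eta=\gamma\xi$.** Every $L^{(l)}$ now equals $\mathbb C(1,\gamma)$. Hence $c=c'=0$ and $\varepsilon_\pm=0$. Moreover, $L$ is the graph of $\gamma T$ with $T$ lower unitriangular, and such a graph is isotropic exactly when it has the form (1). Conversely, (1) implies $\eta=\gamma\xi$.

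In the basis $(1,\omega,\omega^2)$, the rescaled matrix $\delta_hT\delta_h^{-1}$ has entries
$$T_{\omega\omega'}=\mathbf 1_{\omega=\omega'}+\tfrac h3(\mu\bar\omega-\bar\mu\omega\omega')+\tfrac{h^2}3\beta\omega.$$
A vector of $M_h$ has no $\bar\rho$-component at $0$ and no $\rho$-component at $2\pi$. Eliminating the decaying coefficient at $0$ gives
$$\gamma^{-1}S_\sigma(h)=T_{11}-\frac{T_{1\rho}T_{\rho1}}{T_{\rho\rho}}=T_{11}-\frac{\bar\rho\Delta}9h^2+O(h^3),$$
where
$$\Delta=\mu^2+|\mu|^2+\bar\mu^2=3(\operatorname{Re}\mu)^2-(\operatorname{Im}\mu)^2.$$
Therefore $\vartheta_+-\vartheta_-=\frac{\sqrt3\Delta}{18\pi}h^2+O(h^3)$. Cubing the Laurent series for $k_{\pm,m}$ gives
$$Q_+-Q_-=\frac{\Delta}{2\sqrt3\,\pi}.\tag{13}$$

### The three regimes

In every case $Q_\pm=m^3+3\theta_\pm m^2+\cdots$ with $\theta_\pm-\theta\in\mathbb Q$. So the first two assertions of Theorem 1 follow from Theorem 2. So does (a), because $\Pi_\pm$ sends a piecewise Lipschitz function to a continuous function plus finitely many jumps and logarithmic cusps.

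Now let $t=2\pi\tau$ with $\tau\in\mathbb Q\setminus\{0\}$, let $\theta$ be irrational, and put $\alpha=-3\tau\theta$. By Lemma 6, $\Sigma(\alpha)$ and $\Sigma(\theta)$ are both finite or both infinite. As in (6),
$$e^{-itQ_\sigma(m)}=e(\alpha m^2)\times(\text{a finite linear combination of characters of }\mathbb Z).\tag{14}$$

**Proof of (b).** By (14) and Lemma 6, the series $\sum_{\sigma m\ge1}e^{-itQ_\sigma(m)+imx}/m$ converges uniformly for both signs. Uniform convergence is preserved when the terms are multiplied by the Fourier transform of a finite measure, or by a sequence of bounded variation. By (P1) and (P2), the series (5) converge uniformly.

**Proof of (c).** Let $f$ be piecewise Lipschitz, with jumps $J(y)$ at finitely many points $y\in I$. As before, $\varepsilon_\sigma$ and the absolutely continuous part of $df$ contribute continuous functions to (5). By (14), we can write
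$$e^{-itQ_\sigma(m)}\Big(\Lambda_\sigma(f)+\sum_yJ(y)e^{-i(m+\theta_\sigma)y}\Big)=e(\alpha m^2)\sum_sR_\sigma(s)e(sm)\tag{15}$$
for all $m\in\mathbb Z$, with a finite sum over $s\in[0,1)$.

Applying (O) to the sawtooth function gives $\sum_{m\le-1}e(\alpha m^2+mx)/m\equiv-H(x)$. Hence, for $0<x<1$,
$$2\pi i\,U(t)f(2\pi x)\equiv\sum_s\big(R_+(s)e(\theta_+x)-R_-(s)e(\theta_-x)\big)H(x+s).$$
By Lemma 7, this is essentially unbounded on every interval except in the following two cases, where the right side vanishes:

* $\dim\mathcal V\ne1$ and $R_+=R_-=0$;
* $\dim\mathcal V=1$ and $R_+=R_-$.

This proves the dichotomy.

Suppose $\dim\mathcal V\ne1$. Distinct characters are linearly independent, so $R_+=R_-=0$ means that $f$ has no jumps and $\Lambda_\pm(f)=0$. The stated criterion follows from (11).

Suppose $\dim\mathcal V=1$ and $R_+=R_-$ for every piecewise Lipschitz $f$. Taking $f$ with one jump and zero endpoint values in (15) gives $e^{-itQ_+}=e^{-itQ_-}$ on $\mathbb Z$. Taking affine $f$ then gives $\Lambda_+=\Lambda_-$. By (12) and (13), the boundary conditions have the form (1) and $t\Delta\in4\sqrt3\pi^2\mathbb Z$.

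Conversely, in this exceptional case we have $\varepsilon_\pm=0$, $g_+=g_-$ and $e^{-itQ_+}=e^{-itQ_-}$. So for every $f\in BV$,
$$U(t)f\equiv e^{i\theta x}\sum_{m\in\mathbb Z}e^{-itQ_+(m)}\hat F_+(m)e^{imx}.$$
This is continuous by (14) and (O). ∎
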